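\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\gess}{\mathfrak g^{\rm ess}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\par\noindent{\LARGE\bf
Maximally symmetric Fokker--Planck--Kolmogorov\\ equations of arbitrary dimension and rank
\par}

\vspace{6mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We consider linear second-order equations in $N$ independent variables whose principal part is nonnegative of rank~$m$
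and which satisfy H\"ormander's condition with constant ranks.
For all $N$ and~$m$, we find the exact maximum of the dimension of the essential Lie invariance algebra
and list, up to point transformations, the equations that attain it.
Apart from the Laplace equation and three exceptional cases, they are Kolmogorov equations built from chains of integrators.
In rank one, the maximum is $2N+2$, and it is attained by a single equation,
which for $N=3$ is the remarkable Fokker--Planck equation.
We also compute in closed form the complete point symmetry pseudogroup of the Kolmogorov equation
with any number of chains of any lengths.
}\par\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Linear second-order equations with nonnegative principal part govern diffusion processes,
including those in which the noise acts directly on only some of the state variables.
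A basic question of their group analysis is how symmetric such an equation can be.
For parabolic equations in two independent variables, it was answered by Lie~\cite{lie}:
the essential Lie invariance algebra has dimension at most six, and only the heat equation attains this value up to point transformations.

In three independent variables, the role of the heat equation is played by Kolmogorov's equation~\cite{kolm}
\begin{gather}\label{eq:FP}
u_t+xu_y=u_{xx}.
\end{gather}
Koval, Bihlo and Popovych~\cite{kbp} computed its complete point symmetry pseudogroup.
They also announced, postponing the proof, that the dimension eight of its essential Lie invariance algebra
is maximal among ultraparabolic Fokker--Planck equations in three variables and characterizes~\eqref{eq:FP}.
This assertion is restated in~\cite{kcp,pkp},
and the conclusion of~\cite{pkp} discusses multidimensional counterparts of~\eqref{eq:FP}
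with the algebras ${\rm sl}(2,\R)\ltimes{\rm h}(n,\R)$, where ${\rm h}(n,\R)$ is the Heisenberg algebra of dimension $2n+1$.

In the present paper, we settle the question for all equations
\begin{gather}\label{eq:Class}
Lu:=\sum_{i,j=1}^Na^{ij}(x)u_{x_ix_j}+\sum_{i=1}^Nb^i(x)u_{x_i}+c(x)u=0,\qquad
(a^{ij})\geqslant0,\quad \mathop{\rm rank}(a^{ij})=m\geqslant1,
\end{gather}
that are regular, i.e., satisfy H\"ormander's condition~\cite{horm} with constant ranks.
Time, if there is one, is counted among the $x_i$.
We exclude ordinary differential equations and the case $N=m=2$, where the Laplace equation has an infinite-dimensional essential algebra.
Theorem~\ref{thm:Main} states that the maximal dimension of the essential Lie invariance algebra is
\begin{gather}\label{eq:d}
d(N,m)=2N+2+
\begin{cases}
\frac12m(m-1)&\text{if $m$ divides $N-1$, or $m=N$, or $(N,m)=(7,4)$},\\[.5ex]
\frac12(m-1)(m-2)&\text{otherwise},
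\end{cases}
\end{gather}
and lists all equations attaining it.
Almost all of them are among the \emph{Kolmogorov equations}
\begin{gather}\label{eq:Kolm}
\mathcal K_\kappa\colon\quad
u_t+\sum_{i=1}^m\sum_{j=0}^{k_i-2}y_{i,j+1}u_{y_{ij}}=\sum_{i=1}^mu_{y_{i,k_i-1}y_{i,k_i-1}}
\end{gather}
in the variables $t$ and $y_{ij}$, $0\leqslant j<k_i$.
Here $\kappa=(k_1,\dots,k_m)$ is a tuple of positive integers, the chain lengths, and $N=1+k_1+\dots+k_m$.
These are the dilation-invariant equations studied by Lanconelli and Polidoro~\cite{lp}.
Theorem~\ref{thm:Group} gives the complete point symmetry pseudogroup of every~$\mathcal K_\kappa$.
The equation~\eqref{eq:FP} is $\mathcal K_{(2)}$.
Thus, the pseudogroup found in~\cite{kbp} and the assertion announced there are the cases $\kappa=(2)$ and $(N,m)=(3,1)$ of these theorems.

Several related results are known.
For chains of equal length, the Schr\"odinger counterparts of~\eqref{eq:Kolm}
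are invariant under centrally extended conformal Galilei algebras~\cite{akt,gk},
which are their maximal Lie invariance algebras~\cite{agk}.
Doubrov and Zelenko~\cite{dz} proved that $(y^{(n)})^2$, $n\geqslant3$, is the most symmetric scalar Lagrangian of order~$n$,
which is a variational analogue of our rank-one case.
Conformal vector fields on Carnot groups other than $\R$ and~$\R^2$ form finite-dimensional algebras~\cite{ow},
and Cowling and Ottazzi~\cite{co} showed that such an algebra is either affine or simple of real rank one.

Our method is algebraic.
From Tanaka's theory~\cite{tanaka} we take the comparison with a graded model and the form of the finiteness criterion,
and from~\cite{co} the use of the Levi decomposition.
The results of these papers do not cover equations with drift.
The symbol algebra is then not generated in degree~$-1$, the underlying geometric structure may have infinitely many symmetries,
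and the radical of the symmetry algebra may contain elements of positive degree.
The main new step is the estimate for such elements in Lemma~\ref{lem:Solvable}.

The paper is organized as follows.
Section~\ref{sec:Models} describes point transformations between regular equations and introduces the model equations.
Their Lie invariance algebras are studied in Section~\ref{sec:Algebras},
and Section~\ref{sec:Comparison} compares an arbitrary regular equation with its model.
The pseudogroups of the equations~\eqref{eq:Kolm} are computed in Section~\ref{sec:Group},
and the maximally symmetric equations are classified in Section~\ref{sec:Max}.
Section~\ref{sec:Conclusion} discusses the scope of the results.

\section{Admissible transformations and model equations}\label{sec:Models}

All functions are real and smooth, all domains are connected, $N\geqslant2$ and $(N,m)\ne(2,2)$.
Locally, the operator in~\eqref{eq:Class} can be written as
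\[
L=X_1^2+\dots+X_m^2+X_0+c
\]
with vector fields $X_0,\dots,X_m$, of which $X_1,\dots,X_m$ are pointwise independent.
We give $X_1,\dots,X_m$ the weight~1 and $X_0$ the weight~2,
and denote by $\mathcal T^j$ the distribution spanned by these fields and their iterated commutators of total weight at most~$j$.
The equation is \emph{regular} if each $\mathcal T^j$ has constant rank and some $\mathcal T^s$ is the entire tangent bundle.
Choosing other fields, or replacing $L$ by $\lambda L\circ\mu$ with functions satisfying $\lambda\mu>0$,
changes $(X_1,\dots,X_m)$ by $\sqrt{\lambda\mu}$ times an orthogonal matrix and changes $X_0$ to $\lambda\mu X_0$ modulo~$\mathcal T^1$.
It therefore preserves the~$\mathcal T^j$.

\begin{lemma}\label{lem:Point}
Every point transformation between regular equations $Lu=0$ and $\tilde L\tilde u=0$ has the form
$\tilde x=\varphi(x)$, $\tilde u=\mu(x)(u+h(x))$, where $Lh=0$ and, in the coordinates~$x$, the operator $\tilde L\circ\mu$ is a multiple of~$L$.
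\end{lemma}

\begin{proof}
The 2-jets of graphs with a given tangent hyperplane~$\Pi$ form an affine space.
The equation cuts out a hyperplane in it, whose conormal is the lift of $\sum X_i\otimes X_i$ to~$\Pi$.
The transformation therefore maps $\Pi\cap\mathcal H$, where $\mathcal H:=\langle X_1,\dots,X_m,\p_u\rangle$,
conformally onto the corresponding subspace for~$\tilde L$.
As $\Pi$ varies, these subspaces run through an open set of hyperplanes of~$\mathcal H$.
Hence $\mathcal H$ is mapped onto~$\tilde{\mathcal H}$, and the ranks of the two equations coincide.

Let $m\geqslant2$. The two equations define quadratic forms $q$ and~$\tilde q$ on~$\mathcal H$
with kernels $\langle\p_u\rangle$ and $\langle\p_{\tilde u}\rangle$, and these forms are proportional on each of the above hyperplanes.
Thus $q(v)\tilde q(w)=q(w)\tilde q(v)$ on an open set of pairs $(v,w)$, and so identically.
The kernels coincide, which means that $\tilde x=\varphi(x)$.

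Let $m=1$. Choose coordinates $(x,y)$, $y\in\R^{N-1}$, with $X_1=\p_x$, and do the same for~$\tilde L$.
The equation becomes $u_{xx}+b\cdot u_y+b^0u_x+cu=0$, where $b\ne0$ by regularity.
Since $\mathcal H$ is preserved, $\tilde y=S(y)$, $\tilde x=P(x,y,u)$ and $\tilde u=U(x,y,u)$.
With $J:=P_xU_u-P_uU_x$, we have
\[
\tilde u_{\tilde x\tilde x}=\frac{Ju_{xx}}{(P_x+P_uu_x)^3}+\cdots,\qquad
S_y^{\mathsf T}\tilde u_{\tilde y}=\frac{Ju_y}{P_x+P_uu_x}+\cdots,
\]
where the omitted terms depend only on $(x,y,u,u_x)$.
Hence $b=(P_x+P_uu_x)^2S_y^{-1}\tilde b$, which forces $P_u=0$.

In both cases, the part of the transformed equation that is quadratic in the first derivatives
is a nonzero multiple of $U_{uu}\sum(X_iu)^2$, where $\tilde u=U(x,u)$.
Thus $U_{uu}=0$, and the remaining claims follow by comparing coefficients.
\end{proof}

Applying the lemma to flows, we see that the Lie symmetries of a regular equation are the vector fields $\xi+(h-fu)\p_u$,
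where $\xi$ and $f$ are a vector field and a function on the $x$-space, $Lh=0$, and the operator $Q=\xi+f$ satisfies
\begin{gather}\label{eq:Sym}
[L,Q]=gL
\end{gather}
for some function~$g$.
The symmetries with $h=0$ constitute the \emph{essential Lie invariance algebra}~$\gess$.
We identify it with the Lie algebra of the operators~$Q$. It always contains the operator~$1$.

A \emph{model} is a graded Lie algebra $\fn=\fn_{-1}\oplus\dots\oplus\fn_{-s}$
with a scalar product on~$\fn_{-1}$ and an element $X_0\in\fn_{-2}$, possibly zero, such that $\fn_{-1}$ and~$X_0$ generate~$\fn$.
We regard elements of~$\fn$ as left-invariant vector fields on the simply connected group~$\mathsf G$ of~$\fn$, taken in exponential coordinates.
The \emph{model operator} is $X_1^2+\dots+X_m^2+X_0$, where $X_1,\dots,X_m$ is an orthonormal basis of~$\fn_{-1}$.
A regular equation has a model at each point~$p$, with $\fn_{-j}=\mathcal T^j_p/\mathcal T^{j-1}_p$ and with the classes of its fields~$X_i$.
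By Lemma~\ref{lem:Point}, this model is a point invariant up to isomorphism,
since a rescaling of~$L$ is compensated by a dilation of~$\fn$.
Two families of models are important.

\medskip\noindent{\bf Kolmogorov models.}
The equation~$\mathcal K_\kappa$ is a model equation with
\[
X_i=\p_{y_{i,k_i-1}},\qquad X_0=-Y,\qquad Y:=\p_t+\sum_{i=1}^m\sum_{j=0}^{k_i-2}y_{i,j+1}\p_{y_{ij}},
\]
where $t$ and $y_{ij}$ have the weights $2$ and $2k_i-1-2j$.
Conversely, let $X_0\ne0$ and let $V:=\sum_l(\ad X_0)^l\fn_{-1}$ be abelian, so that $\fn=\langle X_0\rangle\oplus V$.
Choose an orthonormal basis adapted to the flag of subspaces $\fn_{-1}\cap\ker(\ad X_0)^l$.
The nonzero vectors $(\ad X_0)^lX_i$ then form a basis of~$V$, and the model is that of some~$\mathcal K_\kappa$.

\medskip\noindent{\bf Iwasawa models.}
Let $\fs=\fs_{-2}\oplus\dots\oplus\fs_2$ be a simple Lie algebra of real rank one graded by its restricted roots, with $\fs_{\pm1}\ne0$.
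Let $\fm$ be the compact part of $\fs_0=\fm\oplus\R$.
We take $\fn=\fs_{-1}\oplus\fs_{-2}$ with an $\fm$-invariant scalar product and an $\fm$-invariant~$X_0$.
The possibilities are the following (see, e.g.,~\cite{knapp}):
\begin{gather}\label{eq:Table}
\begin{array}{c|cccc}
\fs&{\rm so}(r+1,1)&{\rm su}(r+1,1)&{\rm sp}(r+1,1)&{\rm f}_{4(-20)}\\ \hline
(N,m)&(r,r),\ r\geqslant3&(2r+1,2r)&(4r+3,4r)&(15,8)\\
\fm&{\rm so}(r)&{\rm u}(r)&{\rm sp}(r)\oplus{\rm sp}(1)&{\rm so}(7)
\end{array}
\end{gather}
The $\fm$-module $\fs_{-1}$ is irreducible, so the scalar product is unique up to a factor.
Its commutant is $\mathbb C$ in the second case and $\R$ in the others.
The element $X_0$ is arbitrary in the second case and zero in the others.
The model operators are the Laplacian, the sub-Laplacians with central drift on the Heisenberg groups,
and the sub-Laplacians on the quaternionic and octonionic Heisenberg groups.

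\section{Lie invariance algebras of model equations}\label{sec:Algebras}

In this section, $L$ is a model operator, and $\fa$ is the algebra of the solutions of~\eqref{eq:Sym} with polynomial coefficients.
Let $D$ be the generator of dilations. We say that $Q$ has degree~$k$ if $[D,Q]=kQ$.
As $L$ has degree~$-2$, the algebra is graded, $\fa=\bigoplus\fa_k$.
We write $\fa_\pm$ for the sums of its components of positive and negative degrees.
For $B\in\fn$, let $R_B$ be the right-invariant field that equals $B$ at the origin, and put $R_0:=R_{X_0}$.

Splitting~\eqref{eq:Sym} by order gives, with a matrix function~$A$ and $i,j\in\{1,\dots,m\}$,
\begin{gather}
[X_i,\xi]=\sum_jA_{ij}X_j,\qquad A_{ij}+A_{ji}=g\delta_{ij},\label{eq:Det1}\\
[X_0,\xi]=gX_0-\sum_j\Big(2X_jf+\sum_iX_iA_{ij}\Big)X_j,\qquad Lf=0.\label{eq:Det2}
\end{gather}
If $Q$ has negative degree, then $A$ and $f$ vanish, so $\xi$ commutes with~$\fn$ and is right-invariant.
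If $Q$ has degree zero, then $A$ and $f$ are constant and determine~$Q$,
and $A$ gives, up to sign and transposition, the action of $Q$ on~$\fa_{-1}$.
Hence
\begin{gather}\label{eq:DimA}
\fa_-=\{R_B\mid B\in\fn\},\qquad \fa_0=\langle1,D\rangle\oplus\fk,\qquad \dim\fa=N+2+\dim\fk+\dim\fa_+,
\end{gather}
where $\fk\subseteq{\rm so}(m)$ is the algebra of graded derivations of~$\fn$ that are skew on~$\fn_{-1}$ and annihilate~$X_0$.
We denote by $x_1,\dots,x_m$ and, if $X_0\notin[\fn,\fn]$, by~$x_0$ the coordinates on $\mathsf G/[\mathsf G,\mathsf G]$ dual to the~$X_i$.

\begin{lemma}\label{lem:Finite}
The algebra $\fa$ is finite-dimensional.
\end{lemma}

\begin{proof}
Choose graded ideals $0=\mathfrak b_0\subset\dots\subset\mathfrak b_l=[\fn,\fn]$
with $\dim\mathfrak b_j=j$ and $[\fn,\mathfrak b_j]\subseteq\mathfrak b_{j-1}$.
Let $\fa^{(j)}$ consist of the elements of~$\fa$ commuting with all $R_B$, $B\in\mathfrak b_j$. This is a graded $\fn$-module.

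Suppose that $\fa^{(j)}$ is finite-dimensional.
Let $M$ be the graded dual of~$\fa^{(j-1)}$, and take a homogeneous $z\in\mathfrak b_j\setminus\mathfrak b_{j-1}$.
The action of $z$ on~$M$ commutes with~$\fn$, and $M/zM$ is dual to~$\fa^{(j)}$.
By the graded Nakayama lemma, $M$ is a finitely generated $\R[z]$-module.
On the finite-dimensional $\fn$-module $M/(z-1)M$, the element $z\in[\fn,\fn]$ acts as the identity and has zero trace.
This module is therefore zero. So $M$ is a torsion module, and $\fa^{(j-1)}$ is finite-dimensional.

It remains to treat $\fa^{(l)}$.
The coefficients of its elements in a left-invariant frame depend only on the~$x_i$,
and \eqref{eq:Det1}--\eqref{eq:Det2} is a constant-coefficient system for them.
By the Nullstellensatz, such a system has a finite-dimensional space of polynomial solutions
if it has no nonzero complex solution proportional to $\exp\sum\zeta_ix_i$ with $(\zeta_0,\zeta)\ne0$.
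Here $\zeta=(\zeta_1,\dots,\zeta_m)$, and $\zeta_0:=0$ if $x_0$ is absent.
Let $v\in\fn\otimes\mathbb C$, $f$, $A$ and~$g$ be the amplitudes of such a solution, and write $v_{-1}=\sum v_iX_i$. Then
\begin{gather}\label{eq:Exp}
\begin{split}
&\zeta_iv+[X_i,v]=\sum_jA_{ij}X_j,\qquad\text{whence}\quad A_{ij}=\zeta_iv_j,\quad \zeta_iv_j+\zeta_jv_i=g\delta_{ij},\\
&\zeta_0v+[X_0,v]=gX_0-\sum_j\Big(2\zeta_jf+\sum_i\zeta_iA_{ij}\Big)X_j,\qquad \Big(\zeta_0+\sum_i\zeta_i^2\Big)f=0.
\end{split}
\end{gather}
If $\zeta=0$, then $A=0$ and $\zeta_0\ne0$, and the second line gives $v=0$ and $f=0$, because $\ad X_0$ is nilpotent.
If $\zeta\ne0$ and $g=0$, then $v_{-1}=0$ and $A=0$. The first line gives $v=0$, and then the second gives $f=0$.

Finally, let $g\ne0$. Then $m\leqslant2$ by comparison of ranks, and $\sum\zeta_iv_i=mg/2\ne0$.
The component of degree~$-2$ of the first line is $\zeta_iv_{-2}+[X_i,v_{-1}]=0$.
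Multiplying it by~$v_i$ and summing, we obtain $v_{-2}=0$.
Thus the nonzero vector $v_{-1}$ commutes with~$\fn_{-1}$, and $[\fn_{-1},\fn_{-1}]=0$ since $m\leqslant2$.
The component of degree~$-2$ of the second line gives $X_0=0$.
Hence $N=m\leqslant2$, which has been excluded.
\end{proof}

Let $\fu$ be the nilradical of~$\fa$. It is graded.
A nilpotent matrix $A$ satisfying~\eqref{eq:Det1} is zero, and thus $\fu_0=\langle1\rangle$.
Since $[\fa,\mathop{\rm rad}\fa]\subseteq\fu$, the ideal $\fu$ contains all components of $\mathop{\rm rad}\fa$ of nonzero degree.

\begin{lemma}\label{lem:Solvable}
Suppose that $\fa_-\oplus\fa_+\subseteq\fu$ and that the model is not a Kolmogorov one. Then
\[\dim\fa\leqslant2N+1+\tfrac12(m-1)(m-2).\]
\end{lemma}

\begin{proof}
For $Q=\xi+f\in\fu$, denote by $A_Q$ its matrix in~\eqref{eq:Det1},
and let $a_Q:=\sum_j(X_jf)X_j$, viewed as a polynomial with values in~$\fn_{-1}$.
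Since left- and right-invariant fields commute, $A_{[R_B,Q]}=R_BA_Q$ and $a_{[R_B,Q]}=R_Ba_Q$.
The equality $\fu_0=\langle1\rangle$ gives $A_Q(0)=0$ for all $Q\in\fu$.
Hence all derivatives of~$A_Q$ vanish at the origin, $A_Q=0$, and
\begin{gather}\label{eq:DetU}
[X_i,\xi]=0\quad(1\leqslant i\leqslant m),\qquad [X_0,\xi]=-2a_Q,\qquad Lf=0.
\end{gather}
In particular, an element of~$\fa_+$ with $f=0$ is right-invariant and thus zero.
If $Q\in\fa_1$, then $a_Q$ is constant, and evaluation at the origin gives
\begin{gather}\label{eq:R0}
[R_0,Q]=-2R_{a_Q}.
\end{gather}

If $X_0\in[\fn,\fn]$, then $X_1,\dots,X_m$ generate~$\fn$.
For $Q\in\fa_+$, the equations~\eqref{eq:DetU} give $\xi=0$ and then $f=0$.
Thus $\dim\fa\leqslant N+2+\frac12m(m-1)$, and the claim follows from $m\leqslant N$.
From now on, $X_0\notin[\fn,\fn]$.

\medskip\noindent{\bf Triangular structure.}
Let $\mathfrak c^1=\fu$ and $\mathfrak c^{j+1}=[\fu,\mathfrak c^j]$.
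Consider the ideals $\mathfrak i^j:=\{B\in\fn\mid R_B\in\mathfrak c^j\}$ and the subspaces $E^j:=\mathfrak i^j\cap\fn_{-1}$,
which decrease from $\fn_{-1}$ to zero.
For $Q\in\mathfrak c^j$, the formula~\eqref{eq:R0} applied to the component of~$Q$ of degree one gives $a_Q(0)\in E^j$.
The same then holds for all derivatives of~$a_Q$ at the origin, so $a_Q$ takes values in~$E^j$.
Consequently, for $Q\in\fu$ and $B\in\mathfrak i^j$, the polynomial $R_Ba_Q$ takes values in~$E^{j+1}$.

Choose the orthonormal basis so that each $E^j$ is spanned by a final segment of $X_1,\dots,X_m$.
If $X_i\in E^j$ and $X_i\perp E^{j+1}$, we have shown that $X_if$ is a function on the quotient group $\mathsf G/\exp\mathfrak i^j$.
So are all its left-invariant derivatives. Therefore,
\begin{gather}\label{eq:Triang}
\text{every product of $X_0,\dots,X_m$ containing some $X_l$ with $l\geqslant i$ annihilates $X_if$.}
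\end{gather}
In particular, $X_i^2f=0$ for $i\geqslant1$, and $Lf=0$ reduces to $X_0f=0$.

\medskip\noindent{\bf The general estimate.}
Let $Q\in\fa_+$ and ${\rm d}f(0)=0$.
Suppose that $X_0f=\dots=X_{i-1}f=0$, which holds for $i=1$. For $l_1,\dots,l_r<i$, we then have
\[
(X_{l_1}\cdots X_{l_r}X_if)(0)=\big([X_{l_1},[\dots,[X_{l_r},X_i]\dots]]f\big)(0)=0.
\]
Together with~\eqref{eq:Triang}, this shows that all derivatives of~$X_if$ vanish at the origin, so $X_if=0$.
By induction, $f=0$ and thus $Q=0$.
Hence $Q\mapsto{\rm d}f(0)$ embeds $\fa_+$ in the annihilator of~$X_0$ in~$\fn^*$, and $\dim\fa_+\leqslant N-1$.
If $\fk$ acts reducibly on~$\fn_{-1}$, then $\dim\fk\leqslant\frac12(m-1)(m-2)$, and the claim follows from~\eqref{eq:DimA}.

\medskip\noindent{\bf The irreducible case.}
Let $\fk$ act irreducibly, which includes the case $m=1$.
The subspaces $E^j$ are $\fk$-invariant, so $E^j=\fn_{-1}$ and $E^{j+1}=0$ for some~$j$.
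Then $a_Q$ is a polynomial in~$x_0$ alone, on which $R_0$ acts as ${\rm d}/{\rm d}x_0$.
The map $Q\mapsto a_Q$ is injective on~$\fa_+$ since $X_0f=0$.
Hence $\fa_+$ has only odd degrees, and $(\ad R_0)^{l+1}$ embeds $\fa_{2l+1}$ in~$\fa_{-1}$ as a $\fk$-module.
Thus, for some $r\geqslant0$, we have $\dim\fa_{2l+1}=m$ for $0\leqslant l<r$ and $\fa_{2l+1}=0$ for $l\geqslant r$.

Likewise, each space $V_l:=(\ad R_0)^l\fa_{-1}$ has dimension $m$ or~$0$.
It is nonzero for $l<r$.
Indeed, if $a_Q=x_0^lX_1$, then $\big((\ad X_0)^lX_1\big)f=X_0^lX_1f=l!$.

Suppose that $V_r=0$, and put $W:=\bigoplus_{l<r}(\fa_{2l+1}\oplus V_l)$.
The operator $\ad R_0$ maps each component of~$W$ bijectively onto the next lower one and annihilates the lowest.
The degrees are symmetric about zero, so $\ad D$ and $\ad R_0$ extend to an action of ${\rm sl}(2,\R)$ on the vector space~$W$.
Therefore, each element of negative degree of $W\otimes W$ is obtained from an element of degree zero by a positive power of~$\ad R_0$.
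The bracket $W\otimes W\to\fu$ commutes with $\ad R_0$ and maps elements of degree zero into $\fu_0=\langle1\rangle$, which $\ad R_0$ annihilates.
Hence $\bigoplus V_l$ is abelian, and the model is a Kolmogorov one, contrary to the assumption.

Thus $V_r\ne0$ and $N\geqslant1+(r+1)m$. This gives $\dim\fa_+=rm\leqslant N-m-1$, and
$\dim\fa\leqslant2N+1-m+\frac12m(m-1)=2N+\frac12(m-1)(m-2)$.
\end{proof}

\begin{theorem}\label{thm:Trichotomy}
For every model, one of the following holds:
\begin{enumerate}\itemsep=0ex
\item it is an Iwasawa model, and $\dim\fa=\dim\fs+1=2N+2+\dim\fm$;
\item it is a Kolmogorov model;
\item $\dim\fa\leqslant2N+1+\frac12(m-1)(m-2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A fully reducible group of automorphisms of a Lie algebra preserves some Levi factor~\cite{mostow}.
Hence $\fa$ has a graded Levi factor~$\mathfrak l$.
If $\mathfrak l\subseteq\fa_0$, then Lemma~\ref{lem:Solvable} applies.

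Otherwise, $\ad D$ acts on~$\mathfrak l$ as $\ad D'$ for some nonzero $D'\in\mathfrak l_0$.
The elements of a maximal $\R$-split abelian subalgebra of~$\mathfrak l$ containing~$D'$ lie in~$\fa_0$
and act on~$\fa_{-1}$ with real eigenvalues.
By~\eqref{eq:DimA}, they lie in $\langle1,D\rangle$. Since $1\notin\mathfrak l$, this subalgebra is one-dimensional, and $D'\in D+\langle1\rangle$.
So $\mathfrak l$ is the direct sum of a simple algebra~$\fs$ of real rank one and a compact algebra contained in~$\fa_0$.
Moreover, $\fa_-=\fs_-\oplus\fu_-$.

Let $e>0$ be the value of the simple restricted root of~$\fs$ at~$D'$.
Then $2D'/e$ is the semisimple element of an ${\rm sl}(2,\R)$-triple in~$\fs$,
and it has no zero weight on $\fu/\langle1\rangle$.
All its weights on this module are therefore odd.
The algebra $\fs_-$ is a quotient of~$\fa_-$, so it is generated by elements of degree~$-1$ and one element of degree~$-2$. Thus $e\in\{1,2\}$.

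If $e=1$, then the weights of $2D'$ are even, and $\fu=\langle1\rangle$.
The radical is then an ideal contained in~$\fa_0$.
Both it and the compact part of~$\mathfrak l$ commute with $\fa_-=\fs_-$, so they lie in~$\langle1\rangle$.
Hence $\fa=\fs\oplus\langle1\rangle$.
By~\eqref{eq:Det1} and~\eqref{eq:Det2}, the compact algebra~$\fm$ preserves the scalar product and~$X_0$. This is the first case.

If $e=2$, then $\fs_-$ is generated by the image of~$R_0$, so it is one-dimensional and $X_0\ne0$.
The ideal $\fu_-$ of~$\fa_-$ contains $\fa_{-1}$ and has only odd degrees, so it is abelian. This is the second case.
\end{proof}

\section{Comparison with the model}\label{sec:Comparison}

\begin{proposition}\label{prop:Comparison}
Let $Lu=0$ be a regular equation, and let $\hat L$ and $\fa$ be the operator and the algebra of its model at a point~$p$.
Then $\dim\gess\leqslant\dim\fa$.
If equality holds, then near~$p$ the equation is point-equivalent to $\hat Lu=0$.
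\end{proposition}

\begin{proof}
Take a frame $Z_1,\dots,Z_N$ adapted to the distributions~$\mathcal T^j$, with weights~$w_1,\dots,w_N$.
Its exponential coordinates at~$p$ identify a neighborhood of~$p$ with a neighborhood of the origin in~$\mathsf G$.
We use the standard nilpotent approximation theorem~\cite{cp,rs}:
in these coordinates, the Taylor series of a section of~$\mathcal T^j$ has only terms of degree at least~$-j$,
and its term of degree~$-j$ is the left-invariant field given by its class in~$\fn_{-j}$.

Let $F^k$ be the space of operators whose Taylor series have only terms of degree at least~$k$.
This filtration is intrinsic, because a function lies in~$F^k$ if and only if
all its derivatives along products of the~$Z_a$ of total weight less than~$k$ vanish at~$p$.
We have $L-\hat L\in F^{-1}$.
If $Q\in\gess\cap F^k$, then~\eqref{eq:Sym} gives $g\in F^k$, and the term of~$Q$ of degree~$k$ belongs to~$\fa_k$.
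The inequality follows once we show that a symmetry with zero Taylor series at~$p$ is zero.

Write $Q=\sum q^aZ_a+f$.
For ordered monomials~$Z^\alpha$ of weight $|\alpha|=\sum\alpha_aw_a$,
assign to the jet variables $Z^\alpha q^a$, $Z^\alpha f$ and $Z^\alpha g$ the degrees $|\alpha|-w_a$, $|\alpha|$ and~$|\alpha|$.
Apply $Z^\alpha$ to the coefficient of~$Z^\beta$ in $[L,Q]-gL=0$.
The resulting linear equation involves only jet variables of degree at most $k=|\alpha|+2-|\beta|$.
Derivatives of the coefficients of~$L$ and of the structure functions of the frame contribute only to lower degrees.
Hence, at~$p$, the part of degree~$k$ of this equation is the corresponding equation for~$\hat L$.

By Lemma~\ref{lem:Finite}, there is $k_0>0$ with $\fa_k=0$ for $k\geqslant k_0$.
For each such~$k$, the above equations have full rank with respect to the variables of degree~$k$ at~$p$, and thus near~$p$.
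Solving them for $k_0\leqslant k<k_0+s$,
we obtain a closed linear system $Z_aw=M_aw$, $a=1,\dots,N$, for the tuple~$w$ of the jet variables of degree less than~$k_0$.
So $w(p)=0$ implies that $Q=0$ near~$p$.
The argument applies at every point.
The set where $Q$ has zero Taylor series is thus open and closed, and the inequality is proved.

Suppose now that $\dim\gess=\dim\fa$.
Then $\gess\cap F^0$ contains an element~$\tilde D$ with lowest term~$D$.
The operator $\ad\tilde D$ acts on the $k$th graded quotient of~$\gess$ as multiplication by~$k$.
So it is diagonalizable, and taking lowest terms of its eigenvectors gives an isomorphism $\gess\to\fa$.
The vector parts of the preimage of~$\fa_-$ span the tangent space at~$p$, and those of the preimage of~$\fa_{-1}$ span~$\mathcal T^1_p$.
By Lie's theorem on simply transitive actions, there are coordinates centered at~$p$ in which these vector parts are the fields~$R_B$.
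The zero-order parts define a closed one-form and are removed by multiplying $u$ by a function.

In the new variables, $\tilde D-D$ commutes with all~$R_B$, and its vector part vanishes at the origin. Hence it is a constant.
Left translations preserve $L$ up to a factor, so after multiplication by a positive function $L$ is left-invariant.
Then the function $g$ in $[L,D]=gL$ is constant, i.e., $L$ is homogeneous.
Its principal part is a positive definite element of $S^2\fn_{-1}$, so its degree is~$-2$.
Thus $L$ is a model operator, and it is isomorphic to~$\hat L$ by the invariance of the model.
\end{proof}

In particular, $\gess=\fa$ for a model equation on any domain.

\section{Complete point symmetry pseudogroups of Kolmogorov equations}\label{sec:Group}

For a chain $y=(y_0,\dots,y_{k-1})$ and a polynomial $\psi(t)$ of degree less than~$2k$, we put
\begin{gather*}
\Phi_k(\theta,y):=\frac14\sum_{j,l=0}^{k-1}\frac{(-1)^{j+l}b_jb_l}{2k-1-j-l}\,\theta^{2k-1-j-l}y_jy_l,\qquad
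b_j:=\frac{(2k-1-j)!}{j!\,(k-1-j)!},\\
\Psi_k[\psi](t,y):=-\frac12\sum_{j=0}^{k-1}(-1)^j\psi^{(k+j)}(t)\,y_{k-1-j}-\frac14\int_0^t\psi^{(k)}(\tau)^2\,{\rm d}\tau.
\end{gather*}
Let ${\rm O}_\kappa$ be the group of orthogonal $m\times m$ matrices $O$ with $O_{ii'}=0$ whenever $k_i\ne k_{i'}$.
Automorphisms of the model of~$\mathcal K_\kappa$ are exactly the isometries of~$\fn_{-1}$ preserving the flag $\fn_{-1}\cap\ker(\ad X_0)^l$.
They thus form the group~${\rm O}_\kappa$, and $\fk$ is its Lie algebra.

\begin{theorem}\label{thm:Group}
The point symmetries of the equation~$\mathcal K_\kappa$ are exactly the transformations that locally have the form
\begin{gather}\label{eq:Group}
\begin{split}
&\tilde t=\frac{\alpha t+\beta}{\gamma t+\delta},\qquad
\tilde y_{ij}=\rho^{2j+1-2k_i}\sum_{i'=1}^mO_{ii'}\sum_{l=0}^j\binom jl\frac{(2k_i-1-l)!}{(2k_i-1-j)!}(-\theta)^{j-l}\hat y_{i'l},\\
&\tilde u=\sigma|\rho|^{(k_1^2+\dots+k_m^2)/2}
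\exp\bigg(\sum_{i=1}^m\big(\Phi_{k_i}(\theta,\hat y_i)+\Psi_{k_i}[\psi_i](t,y_i)\big)\bigg)\big(u+h(t,y)\big),
\end{split}
\end{gather}
where $\rho:=\gamma t+\delta$, $\theta:=\gamma/\rho$ and $\hat y_{ij}:=y_{ij}+\psi_i^{(j)}(t)$.
Here $\alpha\delta-\beta\gamma=1$, $\sigma\ne0$, $O\in{\rm O}_\kappa$, each $\psi_i$ is a polynomial of degree less than~$2k_i$,
and $h$ is a solution of~$\mathcal K_\kappa$.
Moreover, $\dim\gess=2N+2+\dim{\rm O}_\kappa$.
\end{theorem}

\begin{proof}
We first check that~\eqref{eq:Group} is a symmetry.
It is composed of the addition of~$h$, a shift by the~$\psi_i$, a linear fractional transformation,
the rotation~$O$ and the multiplication by~$\sigma$.
Only the second and third factors need checking.
The chains contribute additively, so we consider one chain and write $X=\p_{y_{k-1}}$.
Suppose that a change of the independent variables gives $\tilde X=\rho X$ and $\tilde Y=\rho^2(Y-wX)$ with $X\rho=0$, and that
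\begin{gather}\label{eq:Xi}
X\Xi=-\tfrac12w,\qquad Y\Xi=X^2\Xi-\tfrac14w^2.
\end{gather}
Expanding, we find $(\tilde Y-\tilde X^2)({\rm e}^\Xi u)=\rho^2{\rm e}^\Xi(Y-X^2)u$.

For the shift, $\rho=1$ and $w=\psi^{(k)}$.
The function $\Xi=\Psi_k[\psi]$ satisfies~\eqref{eq:Xi}, because $Y$ applied to the sum in~$\Psi_k[\psi]$ telescopes to $\pm\psi^{(2k)}y_0=0$.

For the linear fractional transformation, regard $y_j$ as the $j$th derivative of~$y_0$ with respect to~$t$.
By induction on~$j$, the expression for $\tilde y_j$ in~\eqref{eq:Group} equals $(\rho^2{\rm d}/{\rm d}t)^j(\rho^{1-2k}y_0)$ for $j\leqslant k$.
For $j=k$, it reads
\[
\tilde y_k=\rho(y_k+w),\qquad w:=\sum_{l=0}^{k-1}\frac{kb_l}{k-l}(-\theta)^{k-l}y_l.
\]
We have $\tilde X=\rho X$ and $\tilde Y+\tilde y_k\tilde X=\rho^2(Y+y_kX)$, so $\tilde Y=\rho^2(Y-wX)$.
Since $b_{k-1}=k$, we obtain $X\Phi_k=-w/2$ and $X^2\Phi_k=k^2\theta/2$.
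Further, $\theta_t=-\theta^2$ and $b_{j-1}=b_jj(2k-j)/(k-j)$, where $b_{-1}:=0$.
Hence the coefficient of $(-\theta)^{2k-j-l}y_jy_l$ in the double sum for $4Y\Phi_k$ is
\[
-b_jb_l\left(1+\frac1{2k-j-l}\Big(\frac{j(2k-j)}{k-j}+\frac{l(2k-l)}{k-l}\Big)\right)=-\frac{k^2b_jb_l}{(k-j)(k-l)}.
\]
This means that $Y\Phi_k=-w^2/4$, and $\Xi=\Phi_k+\frac12k^2\ln|\rho|$ satisfies~\eqref{eq:Xi}.

The $(t,y)$-parts of~\eqref{eq:Group} are the prolongations of the maps
\[
(t,y_{i0})\mapsto\Big(\tilde t,\ \rho^{1-2k_i}\sum_{i'}O_{ii'}(y_{i'0}+\psi_{i'})\Big).
\]
These maps form a group, since ${\rm SL}(2,\R)$ acts with this multiplier on polynomials of degree less than~$2k_i$.
Two symmetries that are linear in~$u$ and have the same $(t,y)$-part differ by a multiplier annihilated by $X_0,\dots,X_m$, i.e., by a constant.
Hence the transformations~\eqref{eq:Group} with $h=0$ are locally closed under composition and inversion.
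Their generators form a subalgebra of $\gess=\fa$ of dimension $3+2(N-1)+\dim{\rm O}_\kappa+1$.
It contains a copy of ${\rm sl}(2,\R)$ whose semisimple element is $D$ plus a constant.
Therefore $\dim\fa_+=\dim\fa_-=N$, and by~\eqref{eq:DimA} this subalgebra is the whole of~$\fa$.

Now let $\Theta$ be any point symmetry.
By Lemma~\ref{lem:Point}, after removing~$h$ it is linear in~$u$ and projects to the $(t,y)$-space.
The shifts of~$t$ and the shifts with $\deg\psi_i<k_i$ act transitively on this space, so we can assume that $\Theta$ fixes the origin.
The induced automorphism $\Theta_*$ of~$\fa$ preserves the filtration~$F^k$.
Hence $\Theta_*D$ acts on the graded quotients as $D$ does, and $\Theta_*D\in D+\langle1\rangle+\fa_+$.
Since $[D,Q]=kQ$ for $Q\in\fa_k$, we can remove the components of degrees $1,2,\dots$ one after another
by composing $\Theta$ with flows of elements of~$\fa_+$.
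These flows fix the origin and have the form~\eqref{eq:Group}.

After that, $\Theta_*$ preserves the grading, so $\Theta_*R_B=R_{\varphi B}$ for a graded automorphism $\varphi$ of~$\fn$.
It follows that the $(t,y)$-part of~$\Theta$ is the corresponding automorphism of~$\mathsf G$ and that the multiplier of~$u$ is constant.
As $\varphi$ preserves $L$ up to a factor, it is the product of a dilation and an element of~${\rm O}_\kappa$.
Both have the form~\eqref{eq:Group}.
\end{proof}

For $\kappa=(2)$ and $(y_0,y_1)=(y,x)$, we have $\Phi_2=\theta x^2-3\theta^2xy+3\theta^3y^2$,
and~\eqref{eq:Group} with $\psi=\lambda_3t^3+\lambda_2t^2+\lambda_1t+\lambda_0$ is the pseudogroup of~\eqref{eq:FP} found in~\cite{kbp}.
The factor $O=\pm1$ is absorbed by the common sign of $(\alpha,\beta,\gamma,\delta)$.

\section{Classification of maximally symmetric equations}\label{sec:Max}

The large symmetry groups of the Iwasawa models are classical; see~\cite{cdkr} for the Kelvin transforms of the sub-Laplacians.
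We include a short argument that also covers the drift.

\begin{lemma}\label{lem:Iwasawa}
For every Iwasawa model, $\dim\gess\geqslant\dim\fs+1$.
\end{lemma}

\begin{proof}
For a character $\chi$ of~$\fs_0$, extended by zero to~$\fs_+$,
consider the vector $v=L\otimes1$ in the generalized Verma module $U(\fs)\otimes_{U(\fs_0\oplus\fs_+)}\R_\chi$.
It is an eigenvector of~$\fs_0$. For $S\in\fs_1$,
\[
Sv=\Big(2\sum_i\chi([S,X_i])X_i+\sum_i[[S,X_i],X_i]+[S,X_0]\Big)\otimes1.
\]
The first sum and the remaining terms each define an $\fm$-equivariant map $\fs_1\to\fs_{-1}$.
The first map depends on~$\chi$ linearly, and injectively because $[\fs_1,\fs_{-1}]=\fs_0$.
The space of characters and the space of equivariant maps have the same dimension, two in the second case of~\eqref{eq:Table} and one in the others.
So for some $\chi$ the vector $v$ is annihilated by~$\fs_1$, and hence by~$\fs_+$.

Such a vector defines an intertwining differential operator between two representations induced from characters of $\fs_0\oplus\fs_+$~\cite{kostant}.
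On the open cell~$\mathsf G$, this means that $L\pi(S)=\pi'(S)L$ for all $S\in\fs$,
where $\pi$ and $\pi'$ are realizations of~$\fs$ by first-order operators with the same faithful vector part.
Thus $\pi(\fs)\oplus\langle1\rangle\subseteq\gess$.
\end{proof}

\begin{theorem}\label{thm:Main}
Let $N\geqslant2$, $1\leqslant m\leqslant N$ and $(N,m)\ne(2,2)$.
Every regular equation~\eqref{eq:Class} satisfies $\dim\gess\leqslant d(N,m)$, where $d(N,m)$ is given by~\eqref{eq:d}.
If equality holds, then near each point the equation is point-equivalent to one of the following:
\begin{enumerate}\itemsep=0ex
\item if $m$ divides $N-1$, the equation $\mathcal K_{(k,\dots,k)}$ with $mk=N-1$
and, for $(N,m)=(3,2)$, also the equations $(X_1^2+X_2^2+\nu[X_1,X_2])u=0$, $\nu\geqslant0$, on the Heisenberg group;
\item if $m=N$, the Laplace equation;
\item if $(N,m)=(7,4)$, the sub-Laplace equation on the quaternionic Heisenberg group;
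\item in all other cases, the equations $\mathcal K_{(k,\dots,k,l)}$ with $(m-1)k+l=N-1$
and, for $(N,m)=(15,8)$, also the sub-Laplace equation on the octonionic Heisenberg group.
\end{enumerate}
Each listed equation attains the bound.
Apart from reordering of the chains, the listed equations are pairwise inequivalent.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Comparison}, it suffices to maximize $\dim\fa$ over the models with given $(N,m)$ and to find the maximizers.
Put $d_1:=2N+2+\frac12m(m-1)$ and $d_2:=2N+2+\frac12(m-1)(m-2)$.
The models in the third case of Theorem~\ref{thm:Trichotomy} have $\dim\fa<d_2$.

For a Kolmogorov model, Theorem~\ref{thm:Group} gives $\dim\fa=2N+2+\sum_j\frac12m_j(m_j-1)$,
where the $m_j$ are the multiplicities of the distinct chain lengths.
This equals $d_1$ if all lengths coincide, which is possible exactly when $m$ divides $N-1$.
It equals $d_2$ if the multiplicities are $m-1$ and~$1$, and it is less than $d_2$ in the remaining cases.
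If $m<N$ and $m$ does not divide $N-1$, the value $d_2$ is attained, for instance, by $\kappa=(1,\dots,1,N-m)$.

For an Iwasawa model, $\dim\fa\geqslant2N+2+\dim\fm$ by Lemma~\ref{lem:Iwasawa},
and equality holds in the first case of Theorem~\ref{thm:Trichotomy}.
We go through~\eqref{eq:Table}.
For ${\rm so}(N+1,1)$, ${\rm su}(2,1)$ and ${\rm sp}(2,1)$, this number is~$d_1$.
For ${\rm su}(r+1,1)$ with $r\geqslant2$, it is less than~$d_1$, while $m=N-1$ and the heat equation attains~$d_1$.
For ${\rm sp}(r+1,1)$ with $r\geqslant2$, it is less than~$d_2$, since $2r^2+r+3<(4r-1)(2r-1)$.
For ${\rm f}_{4(-20)}$, it is $53=d_2$, and $8$ does not divide~$14$.

This proves the bound and gives the list, all of whose members attain the bound.
The dimensions of the spaces $\fn_{-j}$ determine the chain lengths of a Kolmogorov model.
The condition $X_0\in[\fn,\fn]$ separates the Iwasawa models from the Kolmogorov ones.
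On the Heisenberg group, an isometry of~$\fn_{-1}$ can change only the sign of~$\nu$.
Hence the listed models are pairwise nonisomorphic, and the equations are inequivalent.
\end{proof}

\begin{corollary}\label{cor:RankOne}
A regular equation of rank one in $n+1$ independent variables has $\dim\gess\leqslant2n+4$.
Up to local point equivalence, the only equation attaining this bound is
\[
u_t+y_1u_{y_0}+y_2u_{y_1}+\dots+y_{n-1}u_{y_{n-2}}=u_{y_{n-1}y_{n-1}}.
\]
\end{corollary}

For $n=1$, this is Lie's result.
The equations $u_t+Bu_y=A^2u_{xx}+A^1u_x+A^0u$ with coefficients depending on $(t,x,y)$ and $A^2B_x\ne0$ are regular up to a sign,
and an inhomogeneous term is removed by subtracting a particular solution.
So the case $n=2$ proves the assertion announced in~\cite{kbp}.

\section{Conclusion}\label{sec:Conclusion}

The remarkable Fokker--Planck equation belongs to a family that, together with a short list of Iwasawa models,
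realizes the maximal symmetry in every dimension and rank.
The maximum depends on whether the rank divides $N-1$.
For example, the kinetic equation $u_t+x\cdot\nabla_yu=\Delta_xu$, $x,y\in\R^m$, is the unique maximally symmetric equation with $N=2m+1$,
and its essential algebra has dimension $4m+4+\frac12m(m-1)$.

At generic points, regularity excludes only equations with infinite-dimensional symmetry.
Indeed, if the principal part is nonnegative and nonzero,
then its rank and the ranks of all $\mathcal T^j$ are locally constant on an open dense set.
If H\"ormander's condition fails near a point of this set, then the fields $X_i$ have a common first integral~$z$ there,
and all vector fields $\phi(z)u\p_u$ are essential symmetries.
We make no claim about domains containing points where the ranks jump, or about indefinite principal parts.
We have also not determined the submaximal dimensions of~$\gess$.
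Proposition~\ref{prop:Comparison} and Theorem~\ref{thm:Trichotomy} restrict the models that such equations can have.

\end{document}
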